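\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cdr}{\mathcal{C}_\ell}

\begin{document}

\title{A short proof of the Freitas--Salavessa bound for cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Freitas and Salavessa which improves the Li--Yau constant for the Dirichlet
eigenvalues of a cylinder with arbitrary base and height. After a rescaling, the bound follows from the inequality
$2s\leq 1+s^2$, Plancherel's identity and Bessel's inequality. No earlier eigenvalue estimate is invoked and no
optimisation is needed. We also recover the accompanying estimates for the constant from Wallis' integrals,
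sharpening the upper one and correcting the lower one.
\end{abstract}
\maketitle

\section{Introduction}

In 1954 P\'olya~\cite{poly1} asked whether the leading term in Weyl's law separates the Neumann from the Dirichlet
eigenvalues of the Laplacian at every order. For a bounded domain $\Omega\subset\R^n$, write these as
$0=\mu_1(\Omega)\leq\mu_2(\Omega)\leq\dots$ and $0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots$, respectively.
The conjecture is that
\begin{equation}\label{polya}
 \mu_{k+1}(\Omega)\leq w_k(\Omega)\leq\lambda_k(\Omega),
 \qquad w_k(\Omega):=4\pi^2\left(\frac{k}{\omega_n|\Omega|}\right)^{2/n},
\end{equation}
for all $k\geq1$, where $|\Omega|$ is the volume of $\Omega$ and $\omega_n=\pi^{n/2}/\Gamma(n/2+1)$ that of the unit
ball. It holds for tiling domains, by the work of P\'olya~\cite{poly2} and Kellner~\cite{kelln}. The Dirichlet
inequality was proved for balls in~\cite{flps} and, in a recent preprint, for simply connected planar
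domains~\cite{tawa}.

For general domains one has to settle for a smaller constant. Li and Yau~\cite{liyau} showed that
\begin{equation}\label{bly}
 \frac1k\sum_{j=1}^k\lambda_j(\Omega)\geq\beta_n\,w_k(\Omega),\qquad \beta_n:=\frac{n}{n+2},
\end{equation}
which is equivalent to an earlier inequality of Berezin~\cite{bere} and gives $\lambda_k\geq\beta_nw_k$. The constant
in this last bound has lately been increased by Wang and Xie~\cite{waxi1,waxi2}. More can be said about Cartesian
products: Laptev~\cite{lapt} proved that a product inherits the Dirichlet inequality in~\eqref{polya} from a factor
of dimension at least two. This leaves out the cylinders
\[
 \cdr=\Omega\times(0,\ell)\subset\R^{n+1}
\]
over a general base $\Omega$.

Freitas and Salavessa~\cite{frsa} approached these from two sides. They first observed that if one of the
inequalities~\eqref{polya} holds on a domain $D$ for $k\geq k_0$, and $D$ is cut into $p\geq k_0$ isometric copies
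of $D_p$, then that inequality holds on $D_p$ for all $k$. Indeed, cutting lowers the Neumann eigenvalues and raises
the Dirichlet ones, so that
\[
 \mu_{k+1}(D_p)\leq\mu_{kp+1}(D),\qquad w_k(D_p)=w_{kp}(D),\qquad \lambda_k(D_p)\geq\lambda_{kp}(D).
\]
Together with the two-term Weyl law, this gave them the conjecture for certain thin sectors and thin cylinders; see
also~\cite{hewa}. We have nothing to add to that argument. Our subject is the theorem of their
paper~\cite[Theorem~4.1]{frsa}, which places no condition on the base or on the height. It states that
$\lambda_k(\cdr)\geq\alpha_{n+1}w_k(\cdr)$ with an explicit constant $\alpha_{n+1}>\beta_{n+1}$; in $\R^3$ the
constant goes up from $0.6$ to about $0.909$.

The proof in~\cite{frsa} bounds the counting function by a sum of square roots, applies the Cauchy--Schwarz
inequality, inserts~\eqref{bly} for the base, and then minimises over the unknown number of terms in the sum. A
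second proof may be assembled from the work of Frank, Loss and Weidl~\cite[Section~4.3]{flw}, who estimate sums of
this type by applying Berezin's inequality at a higher energy and optimising over that energy.

In this note we reduce the proof to a single chain of inequalities. We dilate the cylinder until the eigenvalue in
question equals $n+1$, and replace the square $s^2$ of the axial frequency by $2s-1$. The count of the axial modes
then becomes linear in the eigenvalues of the base, so that it can be evaluated directly in Fourier space, and the
constant comes out as twice the volume of a ball. The ingredients have known sources: the count on a product is as
in~\cite{lapt,frsa}, the linearisation is a case of the elementary lemma in~\cite[Section~4.3]{flw}, and the joint use
of Plancherel and Bessel goes back to~\cite{bere,liyau,lapt}. The contribution here is to merge them, at the right
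scale, into an argument which needs neither~\eqref{bly}, nor the rearrangement or convexity step in its usual proofs,
nor an optimisation.

The next section contains this argument. In Section~\ref{sec:cyl} we read off the theorem and estimate its constant.
One of the estimates for $\alpha_{n+1}$ stated in~\cite{frsa} needs a correction, which has no effect on the eigenvalue
bound; see Remark~\ref{rem:corr}.

\section{The basic estimate}

From now on $\Omega$ is any bounded domain in $\R^n$, $n\geq1$, the height $\ell$ is any positive number, and all
eigenvalues are Dirichlet eigenvalues, counted with multiplicity.

Let $u_j\in H^1_0(\Omega)$ be an orthonormal basis of $L^2(\Omega)$ formed by eigenfunctions, with eigenvalues
$\eta_j$, and put $\widehat u_j(\xi)=\int_\Omega u_j(x)e^{-ix\cdot\xi}\,dx$. The extension of $u_j$ by zero lies in
$H^1(\R^n)$. Plancherel's identity, and Bessel's inequality for $e^{ix\cdot\xi}\in L^2(\Omega)$, thus give
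\begin{equation}\label{fourier}
 \int_{\R^n}|\widehat u_j|^2\,d\xi=(2\pi)^n,\qquad
 \int_{\R^n}|\xi|^2|\widehat u_j|^2\,d\xi=(2\pi)^n\eta_j,\qquad
 \sum_j|\widehat u_j(\xi)|^2\leq|\Omega|.
\end{equation}

\begin{lemma}\label{basic}
The number $N$ of eigenvalues of $\cdr$ not exceeding $n+1$ satisfies
\[
 (2\pi)^{n+1}N\leq 2\omega_n(n+2)^{n/2}\,\ell|\Omega|.
\]
\end{lemma}

\begin{proof}
By separation of variables, the eigenvalues of $\cdr$ are $\eta_j+(\pi m/\ell)^2$ with $j,m\geq1$. For each $j$, those
not exceeding $n+1$ correspond to $m=1,\dots,m_j$, say. Let $J$ be the finite set of $j$ with $m_j\geq1$, so that
$N=\sum_{j\in J}m_j$. Since $2s\leq1+s^2$,
\[
 \frac{2\pi m_j}{\ell}\leq 1+\left(\frac{\pi m_j}{\ell}\right)^2\leq n+2-\eta_j\qquad(j\in J).
\]
Summing over $J$, using~\eqref{fourier} and discarding the region where the integrand is negative, we get
\begin{equation}\label{chain}
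 \frac{(2\pi)^{n+1}N}{\ell}
 \leq\int_{\R^n}\bigl(n+2-|\xi|^2\bigr)\sum_{j\in J}|\widehat u_j(\xi)|^2\,d\xi
 \leq|\Omega|\int_{|\xi|^2<n+2}\bigl(n+2-|\xi|^2\bigr)\,d\xi.
\end{equation}
The mean of $|\xi|^2$ over the ball $|\xi|<R$ is $nR^2/(n+2)$, which here equals $n$. The last integral is therefore
twice the volume of the ball, that is, $2\omega_n(n+2)^{n/2}$.
\end{proof}

\section{The constant for cylinders}\label{sec:cyl}

In order to state the estimates for the constant, we write
\[
 a_n(t):=\frac{n+1}{n+2}\left(\frac{\pi t}{2}\right)^{1/(n+1)}
 \qquad\text{and}\qquad r_n:=\frac{n+2}{n+1}.
\]

\begin{thm}\label{main}
For every bounded domain $\Omega\subset\R^n$, every $\ell>0$ and every $k\geq1$,
\begin{equation}\label{bound}
 \lambda_k(\cdr)\geq\alpha_{n+1}\,w_k(\cdr)
 =\alpha_{n+1}\,4\pi^2\left(\frac{k}{\omega_{n+1}\,\ell|\Omega|}\right)^{2/(n+1)},
\end{equation}
where
\begin{equation}\label{alpha}
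\begin{split}
 \alpha_{n+1}&:=(n+1)\left(\frac{\omega_{n+1}}{2\omega_n(n+2)^{n/2}}\right)^{2/(n+1)}\\
 &\phantom{:}=\frac{n+1}{(n+2)^{n/(n+1)}}\left(\frac{\pi}{4}\right)^{1/(n+1)}
 \left[\frac{\Gamma\left(\frac{n+2}{2}\right)}{\Gamma\left(\frac{n+3}{2}\right)}\right]^{2/(n+1)}
\end{split}
\end{equation}
is the constant of~\cite{frsa}. Moreover, for $n\geq2$,
\begin{equation}\label{estimates}
 \beta_{n+1}<a_n\bigl(\sqrt{r_{n+1}}\bigr)<\alpha_{n+1}<a_n\bigl(\sqrt{r_n}\bigr)<a_n(r_n)<1.
\end{equation}
\end{thm}

\begin{proof}
A dilation takes cylinders to cylinders and multiplies both sides of~\eqref{bound} by the same factor, so we may
assume that $\lambda_k(\cdr)=n+1$. Then $k\leq N$, and Lemma~\ref{basic} gives
\[
 w_k(\cdr)\leq\left(\frac{2\omega_n(n+2)^{n/2}}{\omega_{n+1}}\right)^{2/(n+1)}=\frac{n+1}{\alpha_{n+1}},
\]
which is~\eqref{bound}.

For~\eqref{estimates}, let $I_m=\int_0^{\pi/2}\cos^m\theta\,d\theta$ and $q_m=I_m/I_{m+1}$. Integration by parts
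gives $I_m=r_mI_{m+2}$, and hence, by induction, Wallis' identity $(m+1)I_mI_{m+1}=\pi/2$. Slicing the unit ball gives
$\omega_{n+1}=2\omega_nI_{n+1}$. Therefore
\[
 \alpha_{n+1}=\frac{n+1}{n+2}\bigl((n+2)I_{n+1}^2\bigr)^{1/(n+1)}=a_n(q_{n+1}).
\]
By the Cauchy--Schwarz inequality $I_{m+1}^2<I_mI_{m+2}$, so $q_m$ is strictly decreasing and
\[
 r_{n+1}=q_{n+1}q_{n+2}<q_{n+1}^2<q_nq_{n+1}=r_n.
\]
As $a_n$ is increasing and $r_n>1$, the three inner inequalities in~\eqref{estimates} follow. The first one holds
because $a_n(t)>(n+1)/(n+2)>\beta_{n+1}$ for $t\geq1$. The last one says that $r_n^n>\pi/2$, and indeed
$r_n^n\geq1+n/(n+1)\geq5/3$ for $n\geq2$.
\end{proof}

\begin{remark}\label{rem:corr}
The chain stated in the arXiv version of~\cite[Theorem~4.1]{frsa} reads, in our notation,
\[
 \beta_{n+1}<a_n(r_{n+1})<\alpha_{n+1}<a_n(r_n)<1.
\]
Its first, third and fourth inequalities follow from~\eqref{estimates}. The second is false: for $n=2$ we have
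$a_2(r_3)\approx0.939$, whereas $\alpha_3=(3/4)^{1/3}\approx0.909$. In fact it is reversed for every $n\geq2$, since
$(n+2)^3<(n+1)(n+3)^2$ means that $\sqrt{r_n}<r_{n+1}$. By~\eqref{estimates}, it becomes true when $r_{n+1}$ is replaced
by its square root.
\end{remark}

\begin{remark}
The proof gives the constant a geometric meaning. The last integral in~\eqref{chain} is the volume of the lens
$\{(\xi,s)\in\R^n\times\R:|\xi|^2+2|s|\leq n+2\}$, which is circumscribed about the ball $|\xi|^2+s^2\leq n+1$.
Lemma~\ref{basic} is P\'olya's inequality with the lens in place of the ball, and $\alpha_{n+1}^{(n+1)/2}$ is the
fraction of the lens which the ball occupies. For $n=2$ the reciprocal of this fraction is $2/\sqrt3$, the factor
$R_{1/2}$ of~\cite[Theorem~2.1]{flw}.
\end{remark}

\begin{remark}
One also sees from~\eqref{chain} that $\alpha_{n+1}$ is not the best constant in any dimension. Following Wang and
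Xie~\cite{waxi1,waxi2}, apply Bessel's inequality to the orthonormal fields $\nabla u_j/\sqrt{\eta_j}$ and the field
$e^{ix\cdot\xi}\xi/|\xi|$. As $\eta_j\leq n+1$ for $j\in J$, this gives
$\sum_{j\in J}|\widehat u_j(\xi)|^2\leq(n+1)|\Omega|/|\xi|^2$. Using this on the shell $n+1<|\xi|^2<n+2$ multiplies
the right-hand side of~\eqref{chain} by a factor smaller than one which depends only on $n$.
\end{remark}

\end{document}
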